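\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{art}[thm]{}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Pbar}{{\overline{\mathcal P}}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Xcal}{{\mathscr X}}
\newcommand{\an}{{\rm an}}
\newcommand{\Xan}{{X^{\rm an}}}
\newcommand{\Uan}{{U^{\rm an}}}
\newcommand{\Xdiv}{{X^{\rm div}}}
\newcommand{\red}{{\rm red}}
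\newcommand{\metr}{{\|\hspace{1ex}\|}}

\begin{document}
\title{Pointwise limits of Zhang's semipositive metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a line bundle on a proper scheme over a non-archimedean field.
Gubler and Martin proved that a model metric on $L$ is semipositive if it is a pointwise limit of semipositive model metrics, and that convergence on divisorial points suffices.
We extend the first statement to all continuous metrics.
We show that the second statement extends to continuous metrics if $L$ is semiample, and that over every non-archimedean field it fails to extend for some nef and big $L$.
For sequences, we prove that convergence on closed points implies convergence on divisorial points.

\bigskip
\noindent MSC: Primary 14G40; Secondary 14G22, 32U05
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

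Let $K$ be a field which is complete for a non-trivial non-archimedean absolute value, and let $L$ be a line bundle on a proper scheme $X$ over $K$.
A model of a power of $L$ over the valuation ring defines a \emph{model metric} on $L^\an$, which is called semipositive if the model is nef.
Following Zhang \cite{Zha95}, a continuous metric is \emph{semipositive} if it is a uniform limit of semipositive model metrics.
For model metrics the two notions agree \cite[Corollary 1.4]{GM19}.
The passage to limits cannot be avoided in applications, since canonical metrics of dynamical systems and solutions of the Monge--Amp\`ere equation \cite{BFJ15} are usually not model metrics.

Over the complex numbers, semipositivity of a continuous metric survives much weaker limits than uniform ones.
In the non-archimedean case, Gubler and Martin \cite[Theorems 1.3 and 5.5]{GM19} showed that a \emph{model} metric is semipositive as soon as it is a pointwise limit of semipositive model metrics over $\Xan$, or only over the set $\Xdiv$ of divisorial points.
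This generalized a theorem of Boucksom, Favre and Jonsson \cite[Theorem 5.11]{BFJ16}.
Gubler and Rabinoff \cite[Theorem 5.6]{GR25} proved a version on analytic spaces, in which the limit is again assumed to be piecewise linear.
We investigate what happens if the limit is merely continuous.

\begin{thm}\label{main}
Let $L$ be a line bundle on a proper scheme $X$ over $K$.
Suppose that the continuous metric $\metr$ on $L^\an$ is the pointwise limit over $S\subset\Xan$ of a net of semipositive metrics.
Then $\metr$ is semipositive in each of the following cases:
\begin{itemize}
\item[(a)] $S=\Xan$;
\item[(b)] $S=\Xdiv\cup(X\setminus U)^\an$ for an open subset $U$ of $X$ such that $L|_U$ is ample;
\item[(c)] $S=\Xdiv$ and $L$ is semiample.
\end{itemize}
\end{thm}

Part (a) is \cite[Theorem 1.3]{GM19} without the hypothesis that the limit is a model metric.
It is a short consequence of a maximum principle proved in \cite{GM19}, and the real work lies in (b) and (c).
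In (b), any affine open subset $U$ is allowed.

For ample $L$, part (c) follows from the continuity of plurisubharmonic envelopes wherever this is available.
Over discretely valued fields of residue characteristic zero, continuity was proved for smooth varieties in \cite{BFJ16} and for geometrically unibranch varieties by Wu \cite[Theorem 7.1]{Wu26}.
See \cite{GJKM19} for results in positive characteristic.
Over an algebraically closed trivially valued field, it holds precisely for unibranch varieties \cite{BJ22,FHX26}.
Our proof does not use continuity of envelopes, and it needs no assumption on $K$ or on the singularities of $X$.

In view of \cite[Theorem 5.5]{GM19}, one would expect (c) to hold for every line bundle.
Our second main result is that this is false over every field.

\begin{thm}\label{counter}
Over every non-archimedean field $K$, there are a projective variety $X$, a nef and big line bundle $L$ and a continuous metric $\metr$ on $L^\an$ with the following properties:
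\begin{itemize}
\item[(a)] a monotone sequence of semipositive model metrics converges to $\metr$ locally uniformly over a dense Zariski open subset, and in particular pointwise over $\Xdiv$;
\item[(b)] $\metr$ is not semipositive.
\end{itemize}
If $K$ has characteristic zero, then $X$ can be chosen smooth.
\end{thm}

It remains to say what the limits over $\Xdiv$ are.
We call a continuous metric \emph{locally semipositive} if, locally on $\Xan$, it is a uniform limit of semipositive piecewise $\Q$-linear metrics (Definition \ref{def local}).

\begin{thm}\label{closure}
On a proper scheme $X$, a continuous metric on $L^\an$ which is a pointwise limit over $\Xdiv$ of semipositive metrics is locally semipositive.
The converse holds if $X$ is a projective variety, $L$ is big and $L$ has at least one semipositive model metric.
\end{thm}

Zhang's metrics were originally defined on $X(\overline K)$ only.
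For sequences, convergence on these points is enough.

\begin{thm}\label{closed points}
Let $L$ be a line bundle on a proper scheme $X$.
If a sequence of semipositive metrics converges to a continuous metric $\metr$ at all closed points of a dense open subset of $X$, then it converges to $\metr$ pointwise over $\Xdiv$.
\end{thm}

Together with \cite[Theorem 5.5]{GM19} and Theorem \ref{main}(c), this gives:

\begin{cor}\label{cor closed}
In Theorem \ref{closed points}, the limit $\metr$ is semipositive if it is a model metric or if $L$ is semiample.
\end{cor}

For nets, Corollary \ref{cor closed} is false (Remark \ref{nets}).
We do not know whether, for arbitrary $L$, a continuous limit of a sequence converging at \emph{all} closed points of $X$ is semipositive.

Section \ref{sec local} contains the local theory and an analogue of Richberg's gluing argument \cite{Ric68}.
Theorem \ref{main}(a) is proved in Section \ref{sec envelope}.
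The rest of Theorem \ref{main} and Theorem \ref{closure} follow in Section \ref{sec div}.
The key step there is that convergence over divisorial points is preserved by arbitrary extensions of $K$, although these create new divisorial points.
Theorems \ref{counter} and \ref{closed points} are proved in Sections \ref{sec counter} and \ref{sec closed}, which are independent of Section \ref{sec div}, apart from formula \eqref{charpoly}.

\subsection{Terminology}
A variety is an integral separated scheme of finite type.
A non-archimedean field $F$ is always complete and non-trivially valued.
Its valuation ring is $F^\circ$, its residue field is $\tilde F$, and $\C_F$ is its completed algebraic closure.
We fix $\varpi\in K$ with $0<|\varpi|<1$ and rescale the absolute value so that $\log|\varpi|=-1$.
Then rational constants are model functions.
Numbers which are added to model functions or multiplied with them are understood to be rational.
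For models, closed $(1,1)$-forms and divisorial points, we use the language of \cite{GM19}.

\section{Local semipositivity}\label{sec local}

In this section, we describe semipositivity at a point and show how local approximations can be glued.

\begin{art}\label{setup}
From now on, $X$ is a proper scheme over $K$ and $\metr$ is a fixed model metric on $L$, with curvature form $\theta$.
By a \emph{form} we mean a rational multiple of the curvature form of a model metric.
All our statements are homogeneous, so we may work with $\Q$-line bundles and replace $L$ by a power.

Let $\Pcal(\theta)$ be the set of $\theta$-psh model functions and let $\Pbar(\theta)$ be its closure for uniform convergence.
For a continuous function $\varphi$, the metric $e^{-\varphi}\metr$ is semipositive if and only if $\varphi\in\Pbar(\theta)$.
If $\Pcal(\theta)\neq\emptyset$, then $L$ is nef \cite[4.8]{GM19}.

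The model functions form a dense $\Q$-subspace of $C^0(\Xan)$ which is stable under max and min.
A function on an open subset of $\Xan$ is called \emph{PL} if it agrees locally with model functions.
This is the same as being piecewise $\Q$-linear, and a PL function on $\Xan$ is a model function.
For these facts, see \cite[2.7, 2.10, 2.12, 2.15, 4.1]{GM19}.
\end{art}

\begin{art}\label{FS}
A \emph{Fubini--Study function} is a function $\frac1m\log\max_i\|s_i\|$ given by finitely many sections $s_i\in H^0(X,L^m)$ without common zero.
It belongs to $\Pcal(\theta)$.

If $L$ is ample, then every model of $X$ is dominated by one which carries an ample model of a power of $L$ \cite[Proposition 4.11]{GM19}.
This has the following consequences.
Finitely many given forms can be made semipositive by adding a single semipositive form belonging to a power of $L$.
Every model function is a difference of Fubini--Study functions for a power of $L$.
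Finally, every element of $\Pcal(\theta)$ is a uniform limit of Fubini--Study functions, since a proper convex combination of a nef model and an ample model is ample.
\end{art}

\begin{art}\label{at a point}
Let $\Xcal$ be a model on which $\theta$ is determined.
The reduction map $\red:\Xan\to\Xcal_s$ is surjective, and preimages of closed sets are open.
For $x\in\Xan$, let $Y_x$ be the closure of $\red(x)$ in $\Xcal_s$.
We say that $\theta$ is \emph{semipositive at $x$} if it is nef on $Y_x$ (compare \cite[\S 6]{GK19} and \cite{GR25}).
Nefness can be tested after a proper surjective pull-back, so this does not depend on $\Xcal$.
A model function $u$ is \emph{$\theta$-psh at $x$} if $\theta+dd^cu$ is semipositive at $x$.
\end{art}

\begin{lem}\label{local lemma}
Let $h:X'\to X$ be a morphism of proper schemes, let $x'\in (X')^\an$ and $x=h(x')$, and let $u,v$ be model functions on $X$.
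\begin{itemize}
\item[(a)] The set of points where $\theta$ is semipositive is open. It is $\Xan$ if and only if $\theta$ is semipositive.
\item[(b)] The form $\theta$ is semipositive at $x$ if and only if $h^*\theta$ is semipositive at $x'$. Semipositivity at a point is preserved by extensions of $K$.
\item[(c)] The function $u$ vanishes near $x$ if and only if $u\circ h$ vanishes near $x'$. In this case, $dd^cu$ is numerically trivial on $Y_x$.
\item[(d)] If $u$ and $v$ are $\theta$-psh at $x$, then so is $\max(u,v)$.
\end{itemize}
\end{lem}

\begin{proof}
If $\theta$ is semipositive at $x$, then it is so on the open set $\red^{-1}(Y_x)$, and every closed curve in $\Xcal_s$ is of the form $Y_x$. This gives (a).
If $h$ is extended to models, then $Y_{x'}$ maps onto $Y_x$.
As nefness is also preserved by field extensions, we get (b).

Write $mu=\varphi_D$ for some $m>0$ and a vertical Cartier divisor $D$.
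After blowing up the fractional ideal $\Ocal+\Ocal(-D)$, we have $D=D^+-D^-$ for effective vertical Cartier divisors with disjoint supports.
Note that $\varphi_{D^\pm}$ is positive precisely on the preimage of the support of $D^\pm$.
We claim that $u$ vanishes near $x$ if and only if both supports are disjoint from $Y_x$.
If they are, then $u=0$ on $\red^{-1}(Y_x)$.
Conversely, if $u$ vanishes near $x$, there is a model function $\beta\geq0$ with $\beta(x)>0$ and $\beta u=0$.
On a dominating model, a multiple of $\beta$ is given by an effective divisor.
Its support contains $Y_x$ and is disjoint from the pull-backs of $D^\pm$.
This proves the claim, and (c) follows since $Y_{x'}\to Y_x$ is surjective.

For (d), decompose $m(u-v)$ in the same way.
Then $\max(u,v)=v+\frac1m\varphi_{D^+}=u+\frac1m\varphi_{D^-}$.
A curve in $Y_x$ is not contained in both supports, so one of $D^\pm$ has non-negative degree on it.
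\end{proof}

\begin{art}\label{sections}
By Lemma \ref{local lemma}(c), it makes sense to speak of \emph{$\theta$-psh PL functions} on an open subset of $\Xan$.
They form a sheaf whose set of global sections is $\Pcal(\theta)$.

If $U\subset X$ is a quasi-projective open subset, Chow's lemma \cite[Corollary 2.6]{Con07} gives a projective scheme $X'$ and a morphism $X'\to X$ which is an isomorphism over $U$, with $U$ dense in $X'$.
By Lemma \ref{local lemma}(b), we may replace $X$ by $X'$ in questions about functions on $\Uan$.

If $s$ is a frame of $L$ over a Zariski open set, then $\pm\log\|s\|$ is a $(\pm\theta)$-psh PL function there.
Indeed, it is piecewise $\Q$-linear by definition.
The remaining assertion is multiplicative in $(L,s)$ and independent of the model metric.
To check it at a point $x$, we may therefore assume by Lemma \ref{local lemma}(b) that $X$ is a projective variety, $L$ is very ample and $s$ is a global section.
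Choose an embedding $[s:s_1:\dots:s_N]$ with $|(s_i/s)(x)|<1$ and use the standard metric of $\Ocal(1)$.
Then $\|s\|=1$ near $x$ and $Y_x$ is a point, which proves the assertion.
It follows that $\frac1m\log\max_i\|s_i\|$, for local sections $s_i$ of $L^m$, is a $\theta$-psh PL function wherever it is finite.
\end{art}

\begin{definition}\label{def local}
A function $\varphi$ on an open subset of $\Xan$ is \emph{locally $\theta$-semipositive} if every point has an open neighborhood on which $\varphi$ is a uniform limit of $\theta$-psh PL functions.
In this case, the metric $e^{-\varphi}\metr$ is called \emph{locally semipositive}.
\end{definition}

This property is preserved by pull-back, by extension of $K$ and by finite maxima.

\begin{prop}\label{Richberg}
Let $U\subset X$ be an open subset with $L|_U$ ample, and let $\varphi$ be locally $\theta$-semipositive on $\Uan$.
Then on every relatively compact open subset $\Omega$ of $\Uan$, the function $\varphi$ is a uniform limit of $\theta$-psh PL functions.
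In particular, if $U=X$, then $\varphi\in\Pbar(\theta)$.
\end{prop}

\begin{proof}
By \ref{sections}, we may assume that $X$ is projective.
Cover $\overline\Omega$ by finitely many open sets $\Omega_a\subset\Uan$ on which $\varphi$ is a uniform limit of $\theta$-psh PL functions.
By density, there are model functions $-1\leq\beta_a\leq0$ such that $\beta_a=-1$ outside a compact set $C_a\subset\Omega_a$ and $\max_a\beta_a=0$ on $\overline\Omega$.
By \ref{FS}, there is an ample line bundle $H$ with a form $\omega$ such that all $\beta_a$ are $\omega$-psh.
For some $k\geq1$, the restriction of $L^k\otimes H^{-1}$ to $U$ is generated by finitely many sections $s_i$.
With $\rho=\frac1k\log\max_i\|s_i\|$, the functions $\rho+\beta_a/k$ are $\theta$-psh on $\Uan$.

For $0<\varepsilon<1$, choose $\theta$-psh PL functions $\psi_a$ on $\Omega_a$ with $|\psi_a-\varphi|<\varepsilon/(2k)$.
For $x\in\Omega$, put
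\[
\psi(x)=\max_{a:\,x\in\Omega_a}\big((1-\varepsilon)\psi_a+\varepsilon(\rho+\beta_a/k)\big)(x).
\]
A term with $\beta_a(x)=-1$ is smaller than a term with $\beta_a(x)=0$.
Hence, near $x$, the function $\psi$ is the maximum of the terms with $x\in C_a$.
So $\psi$ is a $\theta$-psh PL function, and $|\psi-\varphi|\leq\varepsilon(1+\sup_\Omega|\rho-\varphi|)$.
\end{proof}

\begin{cor}\label{affine}
Let $X$ be projective, let $L$ be nef and let $\varphi$ be locally $\theta$-semipositive on $\Xan$.
Let $\sigma$ be a frame of $L$ over an affine open subset $U$.
On every compact subset of $\Uan$, the function $\varphi-\log\|\sigma\|$ is a uniform limit of functions $\frac1m\log\max_i|h_i|$ with $h_i\in\Ocal(U)$.
\end{cor}

\begin{proof}
Let $H$ be ample with a semipositive form $\omega$, and let $\tau_l$ be finitely many sections generating $H^{-1}$ on $U$.
For $k\geq1$, Proposition \ref{Richberg} gives $\varphi\in\Pbar(\theta+\omega/k)$.
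So $\varphi$ is a uniform limit of functions $\frac1{km}\log\max_i\|s_i\|$ with sections $s_i$ of $(L^k\otimes H)^m$.
We use the functions $s_i\tau_l^m/\sigma^{km}\in\Ocal(U)$.
The additional error is $\frac1k\log\max_l\|\tau_l\|$, which tends to $0$ uniformly on compact sets as $k\to\infty$.
\end{proof}

\begin{cor}\label{constant}
If $X$ is connected and $\varphi$ is locally $0$-semipositive on $\Xan$, then $\varphi$ is constant.
\end{cor}

\begin{proof}
The closed points of $X$ are dense in $\Xan$, and any two are joined by a chain of curves.
So we may assume that $X$ is a regular projective curve.
Let $z$ be a closed point with a neighborhood $\Omega$.
Choose a non-constant function $t$ which is regular outside $z$, scaled so that $\{|t|\geq1\}\subset\Omega$.
The Shilov boundary of the affinoid domain $\{|t|\leq1\}$ lies over the Gauss point and hence in $\Omega$.
Corollary \ref{affine} shows that $\sup_\Xan\varphi=\sup_\Omega\varphi$.
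Thus $\varphi(z)=\sup_\Xan\varphi$ for every closed point $z$.
\end{proof}

\section{Envelopes and pointwise convergence}\label{sec envelope}

We translate pointwise convergence into a statement about envelopes.
Throughout this section and the next, $\varphi$ is a continuous function on $\Xan$.

\begin{art}\label{envelope}
We set
\[
\Fcal=\{u\in\Pcal(\theta)\mid u\leq\varphi\},\qquad Q=\sup_{u\in\Fcal}u .
\]
The family $\Fcal$ is stable under finite maxima.
If it is not empty, it is therefore an increasing net with pointwise limit $Q$.
By Dini's lemma, it converges uniformly on every compact subset of $\{Q=\varphi\}$.
\end{art}

The next proof is the usual argument for Hartogs' lemma, as in \cite{BFJ16}.

\begin{lem}\label{Hartogs}
Let $\Xdiv\subset S\subset\Xan$.
Then $\varphi$ is the pointwise limit over $S$ of a net $(\psi_j)$ in $\Pbar(\theta)$ if and only if $Q=\varphi$ on $S$.
\end{lem}

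\begin{proof}
If $Q=\varphi$ on $S$, we use the net $\Fcal$.
Conversely, let $f$ be a model function with $|f-\varphi|\leq\varepsilon$.
Let $I$ be the finite set of divisorial points associated with a model on which $\theta+dd^cf$ is determined.
By \cite[Proposition 4.22]{GM19}, every function in $\Pcal(\theta+dd^cf)$ attains its maximum on $I$.
The same is then true for $\psi_j-f$.
For large $j$, we have $\psi_j\leq f+2\varepsilon$ on $I$, and hence $\psi_j\leq\varphi+3\varepsilon$ on $\Xan$.
So there is $u\in\Fcal$ with $u\geq\psi_j-5\varepsilon$.
This gives $Q\geq\varphi-5\varepsilon$ on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Lemma \ref{Hartogs}, we have $Q=\varphi$ on the compact space $\Xan$.
By \ref{envelope}, the net $\Fcal$ converges uniformly to $\varphi$.
\end{proof}

\begin{lem}\label{cutoff}
Let $U$ be the complement of the common zeros of finitely many sections $s_i\in H^0(X,L^m)$.
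Assume that $L|_U$ is ample, that $\Pcal(\theta)\neq\emptyset$ and that $\varphi$ is locally $\theta$-semipositive on $\Uan$.
Then $Q=\varphi$ on $\Uan$.
\end{lem}

\begin{proof}
Pick $u_0\in\Fcal$, and scale the $s_i$ so that $\rho=\frac1m\log\max_i\|s_i\|\leq\varphi$.
Let $x\in\Uan$ and $0<\varepsilon<1$.
Choose $C>-\rho(x)$ with $(1-\varepsilon)\sup\varphi-\varepsilon C<\inf u_0$.
By Proposition \ref{Richberg}, there is a $\theta$-psh PL function $\psi$ on $\Omega=\{\rho>-C-1\}$ with $\varphi-\varepsilon\leq\psi\leq\varphi$.
The function $\max\big((1-\varepsilon)\psi+\varepsilon\rho,\,u_0\big)$ equals $u_0$ where $\rho<-C$.
Extended by $u_0$ outside $\Omega$, it belongs to $\Fcal$.
Hence $Q(x)\geq(1-\varepsilon)(\varphi(x)-\varepsilon)+\varepsilon\rho(x)$, and we let $\varepsilon\to0$.
\end{proof}

\begin{cor}\label{big}
Let $L$ be big on the projective variety $X$.
Assume that $\Pcal(\theta)\neq\emptyset$ and that $\varphi$ is locally $\theta$-semipositive.
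Then there is a dense open subset $U$ of $X$ such that an increasing sequence in $\Pcal(\theta)$ converges to $\varphi$ locally uniformly on $\Uan$.
\end{cor}

\begin{proof}
By Kodaira's lemma, $L^m=A\otimes\Ocal(G)$ for some $m>0$, a very ample $A$ and an effective Cartier divisor $G$.
Lemma \ref{cutoff} applies to $U=X\setminus G$.
We conclude by \ref{envelope}, since $\Uan$ is exhausted by a sequence of compact sets.
\end{proof}

\section{Convergence over divisorial points}\label{sec div}

We show that $\varphi$ is locally $\theta$-semipositive if $Q=\varphi$ on $\Xdiv$.
We treat smooth varieties first and then descend along alterations.

\begin{art}\label{measures}
Let $K$ be algebraically closed and let $X$ be a projective variety of dimension $n$.
For forms $\omega_1,\dots,\omega_n$, the Chambert-Loir measure is
\[
\omega_1\wedge\dots\wedge\omega_n=\sum_x(\omega_1\cdots\omega_n\cdot Y_x)\,\delta_x .
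\]
Here $x$ runs over the finitely many divisorial points of a model with reduced special fibre on which the forms are determined.
We use the following standard facts \cite{Cha06,Gub07,BE21}.
The measure is multilinear, it is positive for semipositive forms, and its mass is the intersection number on $X$.
It is the image of the corresponding measure over any extension field.
The integral $\int u\,dd^cv\wedge\omega_2\wedge\dots\wedge\omega_n$ is symmetric in the model functions $u,v$.
If $\omega$ is given by an ample line bundle on a model, then $\omega^n$ charges every divisorial point of that model.

We write $\omega_u=\omega+dd^cu$. For $u,v\in\Pcal(\omega)$, we have the comparison principle
\begin{equation}\label{comparison}
\omega_v^n(\{u<v\})\leq\omega_u^n(\{u\leq v\}).
\end{equation}
Indeed, by Lemma \ref{local lemma}(c), the measure of $\max(u,v)$ agrees with $\omega_v^n$ on $\{u<v\}$ and with $\omega_u^n$ on $\{u>v\}$, and it has the same mass as $\omega_u^n$.
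\end{art}

The following proof combines \eqref{comparison} with the Monge--Amp\`ere energy, as is familiar from \cite{BFJ15}.

\begin{prop}\label{base change}
In the situation of \ref{measures}, assume that $Q=\varphi$ on $\Xdiv$.
Let $F$ be an algebraically closed non-archimedean extension of $K$.
Then $Q=\varphi$ at the image in $\Xan$ of every divisorial point $y$ of $X_F$.
\end{prop}

\begin{proof}
We use the same letters for functions and forms on $X$ and for their pull-backs to $X_F$.
Let $f\leq\varphi$ be a model function. It is enough to show that $Q(y)\geq f(y)$.
Choose a semipositive form $\omega$ on an ample line bundle such that $\omega-\theta$ and $\omega_f$ are semipositive.
Then $\Fcal\subset\Pcal(\omega)$.
The energy $E(u)=\sum_{i=0}^n\int u\,\omega_u^i\wedge\omega^{n-i}$ is bounded above on $\Fcal$.
For $u\leq u'$ in $\Fcal$, symmetry gives
\[
E(u')-E(u)=\sum_{i=0}^n\int(u'-u)\,\omega_{u'}^i\wedge\omega_u^{n-i}\geq\int(u'-u)\,\omega_u^n .
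\]
The measure $\omega_u^n$ is supported on a finite subset of $\Xdiv$, on which $u'$ tends to $\varphi$.
We get $\int(\varphi-u)\,\omega_u^n\leq\sup_\Fcal E-E(u)$, and therefore
\begin{equation}\label{orthogonal}
\inf_{u\in\Fcal}\int(\varphi-u)\,\omega_u^n=0 .
\end{equation}
These integrals do not change if we compute them on $X_F$.

By \ref{FS} and \ref{measures}, there is an $\omega$-psh model function $g\leq f-1$ on $X_F$ with $c=\omega_g^n(\{y\})>0$.
For $0<t<1$, put $v=(1-t)f+tg\leq\varphi-t$.
If $u\in\Fcal$ satisfies $u(y)<v(y)$, then \eqref{comparison} on $X_F$ yields
\[
t^nc\leq\omega_v^n(\{u<v\})\leq\omega_u^n(\{u\leq v\})\leq\frac1t\int(\varphi-u)\,\omega_u^n .
\]
By \eqref{orthogonal}, this cannot hold for all $u\in\Fcal$.
Hence $Q(y)\geq v(y)$, and we let $t\to0$.
\end{proof}

Next we regularize by taking suprema over small balls, a device used by Kiselman in complex analysis \cite{Kis94}.

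\begin{prop}\label{smooth}
Let $X$ be a smooth projective variety over an algebraically closed field $K$.
If $Q=\varphi$ on $\Xdiv$, then $\varphi$ is locally $\theta$-semipositive.
\end{prop}

\begin{proof}
Let $U$ be an affine open subset with a frame $\sigma$ of $L$ and an \'etale morphism $z:U\to\A^n$.
Put $\phi=\varphi-\log\|\sigma\|$.
Let $V$ be the intersection of $\Uan$ with a large polydisc for some closed embedding of $U$ in an affine space.
Then $\Ocal(U)$ is dense in the strictly affinoid algebra $\Ocal(V)$, and the interiors of such $V$ cover $\Xan$.
By \ref{sections}, it suffices to approximate $\phi$ uniformly on $V$ by finite maxima of functions $\frac1m\log|g|$ with $g\in\Ocal(U)$.

For $c\in K^\times$, let $\B_c$ be the closed $n$-dimensional polydisc of radius $|c|$.
If $|c|$ is small, Hensel's lemma over $\Ocal(V)$ gives a morphism
\[
T:V\times\B_c\to\Uan,\qquad T(x,0)=x,\quad z(T(x,a))=z(x)+a .
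\]
Let $\varepsilon>0$. By compactness, we can decrease $|c|$ until $|\phi\circ T-\phi\circ{\rm pr}_1|\leq\varepsilon$.

Fix $x\in V$, and let $y$ be the image under $T$ of the Gauss point of the fibre over $x$.
The point $x$ lifts to a rational point $x_F$ over an algebraically closed extension $F$.
The image of the Gauss point under $T(x_F,\cdot)$ is a point of $X_F^\an$ over $y$.
At this point, the $n$ functions $(z_i-z_i(x_F))/c$ have residues which are algebraically independent over $\tilde F$.
So it is divisorial \cite[Proposition A.5]{GM19}, and $Q(y)=\varphi(y)$ by Proposition \ref{base change}.

Applying Corollary \ref{affine} to a suitable element of $\Fcal$, we find $h\in\Ocal(U)$ and $m\geq1$ such that $\frac1m\log|h|<\phi+\varepsilon$ on the image of $T$ and $\frac1m\log|h(y)|>\phi(y)-\varepsilon$.
Expand $h\circ T=\sum_k h_k\,(a/c)^k$ with $h_k\in\Ocal(V)$.
For $x'\in V$, the value of $|h\circ T|$ at the Gauss point over $x'$ is $\max_k|h_k(x')|$.
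Hence one of the coefficients $g=h_k$ satisfies
\[
\tfrac1m\log|g|<\phi+2\varepsilon\ \text{ on }V,\qquad \tfrac1m\log|g(x)|>\phi(x)-2\varepsilon .
\]
Both inequalities persist if we replace $g$ by a nearby element of $\Ocal(U)$.
The second one holds on a neighborhood of $x$, and finitely many such neighborhoods cover $V$.
\end{proof}

\begin{art}
Let $U'\to U$ be a finite locally free surjective morphism and let $h\in\Ocal(U')$ have characteristic polynomial $T^d+a_1T^{d-1}+\dots+a_d$.
For $x\in\Uan$, the Newton polygon shows that
\begin{equation}\label{charpoly}
\max_{x'\mapsto x}|h(x')|=\max_k|a_k(x)|^{1/k}.
\end{equation}
The same formula holds with norms if $h$ is a section of the pull-back of $L^m$. Then $a_k$ is a section of $L^{mk}$.
\end{art}

Descent statements like the next one are proved in \cite{Wu26} and \cite{FHX26} under restrictions on the base field.
They also use norms along finite morphisms.

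\begin{prop}\label{descent}
Let $L$ be ample and let $\pi:Y\to X$ be a surjective morphism of proper schemes.
If $\varphi\circ\pi$ is locally $\pi^*\theta$-semipositive, then $\varphi\in\Pbar(\theta)$.
\end{prop}

\begin{proof}
A Fubini--Study function on a closed subscheme extends to one on $X$: we lift high powers of its sections and add very small sections without common zero.
So we may assume that $X$ is reduced.
By noetherian induction, we may assume that the claim holds on all proper closed subsets.

There is a projective variety $Y'$ mapping to $Y$ which is generically finite and surjective over an irreducible component of $X$.
After replacing $L$ by a power, we find a section $\sigma$ of $L$ such that $U=\{\sigma\neq0\}$ is non-empty and $Y'\to X$ is finite, free and surjective over $U$.
We apply Corollary \ref{affine} to the preimage of $U$ in $Y'$ and use \eqref{charpoly}.
This shows that $\varphi$ is locally $\theta$-semipositive on $\Uan$.
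By Lemma \ref{cutoff}, we get $Q=\varphi$ on $\Uan$.

Let $Z=X\setminus U$ and $\varepsilon>0$.
By induction, there is a Fubini--Study function $g$ on $X$ with $|g-\varphi|<\varepsilon$ on $Z^\an$, and hence on the closure of an open neighborhood $N$ of $Z^\an$.
By \ref{envelope}, there is $u\in\Fcal$ with $u>\varphi-\varepsilon$ outside $N$.
Then $g-2\varepsilon<u$ near the boundary of $N$.
The function which is $\max(u,g-2\varepsilon)$ on $N$ and $u$ elsewhere therefore belongs to $\Pcal(\theta)$.
It lies between $\varphi-3\varepsilon$ and $\varphi$.
\end{proof}

\begin{thm}\label{div implies local}
Let $L$ be any line bundle on a proper scheme $X$ over $K$.
If $Q=\varphi$ on $\Xdiv$, then $\varphi$ is locally $\theta$-semipositive.
\end{thm}

\begin{proof}
\emph{Step 1.} If $L$ is ample, then $\varphi\in\Pbar(\theta)$.

Let $Y$ be the disjoint union of smooth projective alterations of the irreducible components of $X_{\C_K}$ \cite{dJ96}.
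Divisorial points of $Y$ map to divisorial points of $X$ \cite[Propositions A.7, A.11, A.12]{GM19}, so the hypothesis passes to $Y$.
By Propositions \ref{smooth} and \ref{descent}, the pull-back of $\varphi$ to $X_{\C_K}$ is a uniform limit of Fubini--Study functions $\frac1m\log\max_i\|s_i\|$.
By density, we may assume that the $s_i$ are defined over a finite extension $K'$ of $K$.
By \eqref{charpoly}, the maximum of such a function along the fibres of $X_{K'}^\an\to\Xan$ is a Fubini--Study function on $X$.
It approximates $\varphi$ equally well.

\emph{Step 2.} The general case.

Let $x\in\Uan$ for an affine open subset $U$.
We replace $X$ by the projective scheme $X'$ from \ref{sections}.
The divisorial points of $X'$ lie in $\Uan$ and are divisorial in $X$, so the hypothesis is preserved.
Let $H$ be ample with a semipositive form $\omega$, and let $\tau$ be a frame of $H$ near $x$.
Since $L$ is nef, Step 1 gives $\psi_\varepsilon\in\Pcal(\theta+\varepsilon\omega)$ with $|\psi_\varepsilon-\varphi|\leq\varepsilon$.
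On a fixed neighborhood of $x$, the functions $\psi_\varepsilon-\varepsilon\log\|\tau\|$ are $\theta$-psh and converge uniformly to $\varphi$.
\end{proof}

Theorem \ref{closure} follows from Lemma \ref{Hartogs}, Theorem \ref{div implies local} and Corollary \ref{big}.

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
In both cases, $Q=\varphi$ on $S$ and $\varphi$ is locally $\theta$-semipositive.

(b) By \ref{envelope}, there is $u\in\Fcal$ with $u>\varphi-\varepsilon$ on $(X\setminus U)^\an$.
Then $W=\{u\leq\varphi-\varepsilon\}$ is a compact subset of $\Uan$.
By Proposition \ref{Richberg}, there is a $\theta$-psh PL function $\psi$ on an open neighborhood $\Omega$ of $W$ with $\varphi-2\varepsilon\leq\psi\leq\varphi-\varepsilon$.
The function $\max(u,\psi)$ equals $u$ on $\Omega\setminus W$.
Extended by $u$, it is an element of $\Pcal(\theta)$ within $2\varepsilon$ of $\varphi$.

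(c) After replacing $L$ by a power, Stein factorization gives a surjective morphism $\pi:X\to X_0$ with geometrically connected fibres and an ample line bundle $L_0$ with $L=\pi^*L_0$.
We may assume that $\metr$ is the pull-back of a model metric on $L_0$.
The fibre over $y\in X_0^\an$ is the analytification of a connected proper scheme over $\mathscr H(y)$, and $\theta$ vanishes on it.
By Corollary \ref{constant}, $\varphi$ is constant on the fibres.
By compactness, $\varphi=\varphi_0\circ\pi$ for a continuous function $\varphi_0$.
Now apply Proposition \ref{descent} to $\varphi_0$.
\end{proof}

\section{A counterexample}\label{sec counter}

In this section, we prove Theorem \ref{counter}.
A psh function is constant on every curve on which the form vanishes.
We arrange families of such curves so that, on a disc in the skeleton of a two-dimensional torus, all psh functions become invariant under a rotation of infinite order.
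The euclidean norm is invariant, but no non-constant piecewise affine function is.
Irrational rotations obstruct the existence of toric models in a similar way in \cite{Fav03}, and gluing is used to destroy sections in \cite{Kol11}.

\begin{art}\label{blocks}
For a tuple $x$, we write $|x|=\max_i|x_i|$. For $w\in\R^2$, we write $|w|_2$ for the euclidean norm.
We group the coordinates of $\PP^{13}$ as $x=(x_0;x^{(1)};\dots;x^{(5)})$, where the \emph{blocks} $x^{(1)},\dots,x^{(4)}$ have two entries each and the block $x^{(5)}$ has five.
Let $\A^{13}$ be the chart $x_0=1$ and let $\omega$ be the form of the standard metric on $\Ocal(1)$.
The functions
\[
\ell_b(x)=\max\big\{\log(|x^{(b)}|/|x|),\,-40\big\}\qquad(b=1,\dots,4)
\]
belong to $\Pcal(\omega)$. We put $\ell=(\ell_1,\dots,\ell_4)$ and
\[
\chi(u)=\max\Big\{-2,\ \tfrac14(u_1+u_2+u_3+u_4)+\tfrac15\,|(u_1-u_3,\,u_2-u_4)|_2\Big\}\qquad(u\in\R_{\leq0}^4).
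\]
The second entry is the supremum of the convex combinations of $u_1,\dots,u_4$ with coefficients $(\frac14+\alpha_1,\frac14+\alpha_2,\frac14-\alpha_1,\frac14-\alpha_2)$, where $\alpha\in\Q^2$ and $|\alpha|_2\leq\frac15$.
On $[-40,0]^4$, the function $\chi$ is thus a uniform limit of maxima of $-2$ and finitely many rational convex combinations of the $u_b$.
All coefficients are at least $\frac1{20}$, so $\chi(u)=-2$ as soon as one $u_b$ is at most $-40$.
Hence the truncation in $\ell$ does not affect $\chi\circ\ell$.
\end{art}

\begin{art}\label{links}
We define finitely many triples $(B,f,g)$, which we call \emph{links}.
Here $B$ is a projective scheme and $f,g$ are two tuples of $14$ sections of one line bundle on $B$, each without common zero, such that $f_0=g_0$ and $|f|=|g|$ on $B^\an$.
They define morphisms $B\to\PP^{13}$ with $f^*\omega=g^*\omega$.

(i) Let $r$ be the characteristic of $\tilde K$ if it is positive, and let $r=2$ otherwise.
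For each ordered pair $x_i,x_j$ of distinct coordinates in the same block, let $B$ be the hypersurface
\[
(x_i'-x_i)^r=x_ix_j^{r-1}
\]
in $\PP^{14}$ with coordinates $(x,x_i')$.
Let $f=x$, and let $g$ be obtained from $x$ by replacing $x_i$ with $x_i'$.
If $|x_i|\leq|x_j|$, then $|x_i'|\leq|x_j|$, and otherwise $|x_i'|=|x_i|$.
So corresponding blocks of $f$ and $g$ have the same norm, and $\ell\circ f=\ell\circ g$.

(ii) Let $B=\PP^1\times\PP^1$, with torus coordinates $t=(t_1,t_2)$.
We view the monomials $t^m$ with $m\in[-5,5]^2$ as sections of $\Ocal(10,10)$.
Put
\[
R=\frac15\begin{pmatrix}3&-4\\4&3\end{pmatrix},\qquad m_1=-m_3=(5,0),\qquad m_2=-m_4=(0,5).
\]
We set $f_0=g_0=1$,
\[
f^{(b)}=(\varpi t^{m_b},0),\quad g^{(b)}=(\varpi t^{Rm_b},0)\quad(b\leq4),\qquad
f^{(5)}=g^{(5)}=\big(1,(\varpi t^m)_{m\in\{\pm5\}^2}\big).
\]
With $w=(\log|t_1|,\log|t_2|)$, we have $\log|f|=\log|g|=h(w):=\max\{0,5|w_1|+5|w_2|-1\}$ on the torus.
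Since $R$ is a rotation,
\begin{equation}\label{value}
\chi(\ell(f))=\chi(\ell(g))=\max\{-2,\ 2|w|_2-1-h(w)\}.
\end{equation}
By continuity, the first equality holds on all of $B^\an$.
Let $\xi_w$ be the monomial point of the torus with parameter $w$, and put $p_w=f(\xi_w)$ and $q_w=g(\xi_w)$.
Note that $h=0$ on the disc $\Delta=\{|w|_2\leq\frac18\}$.
\end{art}

\begin{lem}\label{radial}
Let $u$ be a continuous function on $(\A^{13})^\an$ with $u\circ f=u\circ g$ on $\{f_0\neq0\}$ for every link.
Then $u(p_w)$ depends only on $|w|_2$ for $w\in\Delta$.
\end{lem}

\begin{proof}
Let $x$ be a point of $(\A^{13})^\an$ all of whose blocks are non-zero.
We represent it by coordinates in an algebraically closed non-archimedean extension $F$.
Let $x_i,x_j$ be distinct coordinates in the same block with $|x_i|\leq|x_j|\neq0$.
We write $x[\beta]$ for the point obtained by replacing $x_i$ with $\beta x_j$.
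We claim that $u(x)=u(x[T])$, where $T$ is a variable and $F(T)$ carries the Gauss norm.

The set $G=\{\beta\in F^\circ\mid u(x[\beta])=u(x)\}$ is not empty.
For $\alpha\in F^\circ$, link (i) shows that $\alpha^r\in G$ if and only if $\alpha^r+\alpha\in G$.
Every root of the reduction of a monic polynomial over $F^\circ$ lifts to a root.
Hence the image $\tilde G$ of $G$ in $\tilde F$ has the same preimage $A$ under $\alpha\mapsto\alpha^r$ and under $\alpha\mapsto\alpha^r+\alpha$.
Suppose that $\tilde G$ is finite.
In positive residue characteristic, counting gives $\#\tilde G=\#A=r\cdot\#\tilde G$.
In residue characteristic zero, the non-empty finite set $A$ is stable under $\alpha\mapsto-\alpha$ and $\alpha\mapsto-1-\alpha$, and so under translation by $1$.
Both are impossible.
Thus $G$ meets infinitely many residue classes and accumulates at the Gauss point. This proves the claim.

In each block, we use the claim to replace all coordinates except a largest one, and then this last one, enlarging $F$ at each step.
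We arrive at the monomial point for which every coordinate of the $b$-th block has radius $|x^{(b)}|$.
So $u(x)$ depends only on $|x^{(1)}|,\dots,|x^{(5)}|$.

For $w\in\Delta$, these five norms agree at $p_w$ and $q_{Rw}$.
Together with link (ii), this gives $u(p_w)=u(q_{Rw})=u(p_{Rw})$.
The rotation $R$ has infinite order, since $(3+4i)/5$ is not an algebraic integer.
The lemma follows by continuity.
\end{proof}

\begin{art}\label{cylinders}
We now join $f(v)$ to $g(v)$ by rational curves.
Let $Y=\PP^{27}\times\PP^1$, with coordinates $([x:a],[y_0:y_1])$, where $x$ and $a$ have $14$ entries each.
We embed $\PP^{13}$ in $Y$ by $x\mapsto([x:0],[1:0])$.
Let $M=\Ocal(1,-1)$, with its standard metric and form $\eta$.
For every link, we define
\[
c:B\times\PP^1\to Y,\qquad c(v,[\mu:\nu])=\big([\mu^2f+\nu^2g:\mu\nu f],\,[\mu^2+\nu^2:\mu\nu]\big).
\]
Distinguishing the cases $|\mu|=|\nu|$ and $|\mu|\neq|\nu|$, we see that the two tuples on the right have norms $\max(|\mu|,|\nu|)^2|f|$ and $\max(|\mu|,|\nu|)^2$.
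So $c$ is a morphism, and
\begin{equation}\label{flat}
c^*\eta={\rm pr}_1^*f^*\omega={\rm pr}_1^*g^*\omega,\qquad c(v,[1:0])=f(v),\qquad c(v,[0:1])=g(v).
\end{equation}
Let $Z\subsetneq Y$ be the union of the images of these morphisms.
We define $\lambda:Y^\an\to[-2,0]$ by
\[
\lambda=\chi(\ell(x))\ \text{ if }|a|\leq e^{-21}|x|,\qquad \lambda=\chi(\ell(a))\ \text{ otherwise}.
\]
\end{art}

\begin{lem}\label{tube}
There is an open neighborhood $N$ of $Z^\an$ in $Y^\an$ on which $\eta$ is semipositive and $\lambda$ is locally $\eta$-semipositive.
In particular, $\lambda$ is continuous on $N$.
\end{lem}

\begin{proof}
Let $z=c(z')$ be a point of $Z^\an$.
By \eqref{flat} and Lemma \ref{local lemma}, the form $\eta$ is semipositive near $z$.

If $a\neq0$ at $z$, then $\ell(a)\circ c=\ell\circ f$ near $z'$.
If $|a|<e^{-20}|x|$ at $z$, then near $z'$ we have either $|\nu|<e^{-20}|\mu|$ or $|\mu|<e^{-20}|\nu|$.
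In the first case, $|x-\mu^2f|<e^{-40}|\mu^2f|$ and hence $\ell(x)\circ c=\ell\circ f$.
In the second case, $\ell(x)\circ c=\ell\circ g$.
By Lemma \ref{local lemma}, the four PL functions $\ell_b(a)$, respectively $\ell_b(x)$, are $\eta$-psh on a neighborhood of $z$.
By \ref{blocks}, the function $\chi(\ell(a))$, respectively $\chi(\ell(x))$, is a uniform limit of $\eta$-psh PL functions there.

It remains to show that these two functions agree near $z$ if $|a|=e^{-21}|x|$ at $z$.
Let $\Sigma\subset[-40,0]^4\times[-40,0]^4$ be the union of the diagonal and of the image of $(\ell\circ f,\ell\circ g)$ for link (ii).
By \eqref{value}, we have $\chi(u)=\chi(u')$ for $(u,u')\in\Sigma$.
On the dense torus, $(\ell\circ f,\ell\circ g)$ is a bounded rational piecewise affine function of $w$.
So $\Sigma$ is a finite union of rational polytopes.
It is therefore the zero set of a function $\delta$ built from rational affine functions by finitely many maxima and minima.
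By the previous paragraph, the pull-back of the PL function $\delta(\ell(a),\ell(x))$ vanishes near $z'$.
By Lemma \ref{local lemma}(c), this function vanishes near $z$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Step 1.} The variety and the line bundle.

Let $I$ be the ideal of $Z$.
Choose $d>0$ such that $I\otimes M\otimes\Ocal(d-1,d-1)$ is globally generated, and let $D$ be the divisor of the section $(x_0y_0)^d$ of $\Ocal(d,d)$.
Let $\pi:X\to Y$ be the blow-up of the ideal $I+\Ocal(-D)$.
In characteristic zero, we compose it with a resolution of singularities which is an isomorphism over the smooth locus.
Then $\pi$ is an isomorphism over $Y\setminus D\supset\A^{13}$, and the ideal becomes $\Ocal(-E)$ for a Cartier divisor $E$.
We set
\[
L=\pi^*(M\otimes\Ocal(d,d))\otimes\Ocal(-E).
\]
It is big, since $L\otimes\pi^*\Ocal(-1,-1)$ has a non-zero section.
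Generators of $I\otimes M\otimes\Ocal(d,d)$ induce sections $s_i$ of $L$, and $(x_0y_0)^d$ induces a section $\sigma$ of $L\otimes\pi^*M^{-1}$.
Let $Z'$ be the common zero set of the $s_i$.
By construction, $\sigma$ has no zero on $Z'$, and
\[
\pi^{-1}(Z\setminus D)\subset Z'\subset\pi^{-1}(Z).
\]

\emph{Step 2.} The metric.

Fix a model metric on $L$ with form $\theta$.
Put $\tau=\log\|\sigma\|$ and $\rho=\log\max_i\|s_i\|+C$.
As $C\to\infty$, the compact sets $\{\tau\geq\rho\}$ decrease to $(Z')^\an$.
We fix $C$ so that $\{\tau\geq\rho\}\subset\pi^{-1}(N)$, and define
\[
\psi_0=\max(\tau,\rho),\qquad\varphi=\max(\tau+\lambda\circ\pi,\rho).
\]
On the open set $\{\tau<\rho\}$, both functions equal the $\theta$-psh PL function $\rho$.
Near the remaining points, $\tau$ is a $(\theta-\pi^*\eta)$-psh PL function by \ref{sections}, and Lemma \ref{tube} applies.
Hence $\psi_0\in\Pcal(\theta)$, and $\varphi$ is continuous and locally $\theta$-semipositive.
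In particular, $L$ is nef.
Corollary \ref{big} gives property (a) for the metric $e^{-\varphi}\metr$.

\emph{Step 3.} We have $\sup|\psi-\varphi|\geq\frac18$ for every $\psi\in\Pcal(\theta)$.

Put $u=\psi-\psi_0$.
Near $(Z')^\an$ we have $u=\psi-\tau$, so $u$ is $\pi^*\eta$-psh there by \ref{sections}.
Consider a link and a point $v\in B^\an$ with $f_0(v)\neq0$.
After extending the base field, we may assume that $v$ is rational.
The curve $c(v,\cdot):\PP^1\to Z$ is not contained in $D$, so it lifts to a morphism $\PP^1\to Z'$.
By \eqref{flat}, the pull-back of $\eta$ to $\PP^1$ is zero.
By Corollary \ref{constant}, the pull-back of $u$ is constant, and hence $u(f(v))=u(g(v))$.
Lemma \ref{radial} shows that $w\mapsto u(p_w)$ is radial on $\Delta$.

On the other hand, $u$ is a difference of Fubini--Study functions for an ample line bundle.
Their sections pull back to Laurent polynomials on the torus, so $w\mapsto u(p_w)$ is piecewise affine with finitely many pieces.
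A radial function which is affine on an open set is locally constant there.
Hence $u(p_w)$ is constant on $\Delta$.
But by \eqref{value},
\[
(\varphi-\psi_0)(p_w)=\lambda(p_w)=2|w|_2-1\qquad(w\in\Delta),
\]
and this function has oscillation $\frac14$.
This proves Step 3 and hence property (b).
\end{proof}

\section{Convergence over closed points}\label{sec closed}

To prove Theorem \ref{closed points}, we compare a divisorial point with a randomly chosen closed point.

\begin{art}\label{random}
Let $q\geq2$, and let $K'$ be a finite extension of $K$ whose valuation ring contains $q$ elements with distinct residues.
Consider the series $\sum_{l\geq0}d_l\varpi^l$, where the digits $d_l$ are chosen independently and uniformly among these elements.
Let $\mu_q$ be the distribution on $(K')^n$ of $n$ independent series of this kind.
We denote the Gauss point of $\A^n$ by $\xi$.
\end{art}

\begin{lem}\label{Mahler}
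For every non-zero $P\in K'[t_1,\dots,t_n]$, we have $|P|\leq|P(\xi)|$ on the support of $\mu_q$, and
\[
\int\log|P|\,d\mu_q\geq\log|P(\xi)|-\frac{n\deg P}{q-1}.
\]
\end{lem}

\begin{proof}
The first assertion is clear. For $n=1$, we factor $P$ over $\overline K$ and reduce to $P=t-\alpha$.
If $|\alpha|>1$, then $|P|=|P(\xi)|$ on the support.
Otherwise, we use that two series in the disc $|t-\alpha|<e^{-l}$ share the digits $d_0,\dots,d_l$.
This gives $\int-\log|t-\alpha|\,d\mu_q\leq\sum_{l\geq0}q^{-l-1}=1/(q-1)$.
In general, write $P=\sum_kP_kt_n^k$ and choose $k$ such that $P_k$ has the same Gauss norm as $P$.
The integral over $t_n$ is at least $\log|P_k|-\deg P/(q-1)$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed points}]
Let the sequence $\psi_j\in\Pbar(\theta)$ converge to the continuous function $\varphi$ at the closed points of the dense open subset $X^\circ$.
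By Chow's lemma and \cite[Propositions A.11, A.12]{GM19}, we may assume that $X$ is a projective variety of dimension $n\geq1$.
Adding a semipositive form to $\theta$, we may assume that $L$ is very ample.
By \ref{FS}, we may assume that $\psi_j$ is a Fubini--Study function whose sections are polynomials of degree $m_j$ in a fixed basis of $H^0(X,L)$.
We write $\metr_\varphi=e^{-\varphi}\metr$.
Fix $x\in\Xdiv$ and $\varepsilon>0$.

\emph{Step 1.} We have $\liminf_j(\psi_j-\varphi)(x)\geq-\varepsilon$.

Let $\sigma$ be a frame of $L$ near $x$, and choose a neighborhood of $x$ in $(X^\circ)^\an$ on which $\log\|\sigma\|_\varphi$ varies by at most $\varepsilon$.
By \cite[Proposition A.3, Corollary A.6]{GM19}, it contains a strictly affinoid domain $W$ which has $x$ in its Shilov boundary.
Localizing in the canonical reduction of $W$, we may assume that the Shilov boundary is $\{x\}$.
Let $z\in W$ be a closed point of $X$.
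Then $|(s/\sigma^m)(z)|\leq|(s/\sigma^m)(x)|$ for all sections $s$ of $L^m$.
Hence $(\psi_j-\varphi)(z)\leq(\psi_j-\varphi)(x)+\varepsilon$, and the left-hand side tends to $0$.

\emph{Step 2.} We have $\limsup_j(\psi_j-\varphi)(x)\leq3\varepsilon$.

Otherwise, we may assume that $(\psi_j-\varphi)(x)\geq3\varepsilon$ for all $j$.
Choose sections $s_j$ of $L^{m_j}$ with $\frac1{m_j}\log\|s_j\|\leq\psi_j$ and with equality at $x$.
Since $x$ is divisorial, it extends the Gauss norm of $K(t_1,\dots,t_n)$ for some transcendence basis $t$ of $K(X)$.
By weak approximation, there is a rational section $\sigma\neq0$ of $L$ with $\|\sigma(x')\|_\varphi\geq\|\sigma(x)\|_\varphi$ for each of the finitely many extensions $x'$ of the Gauss norm to $K(X)$.

Choose $h\in K[t]$ of Gauss norm $1$ and an open subset $U\subset X^\circ$ such that $t:U\to\{h\neq0\}$ is finite, free and surjective, and $\sigma$ is a frame on $U$.
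Finite morphisms are closed, and every neighborhood of $\xi$ contains $V=\{|t|\leq1,\ |h|=1\}$ once $h$ is replaced by a suitable multiple.
So we may assume that
\begin{equation}\label{frame}
\log\|\sigma\|_\varphi\geq\log\|\sigma(x)\|_\varphi-\varepsilon\quad\text{on }t^{-1}(V).
\end{equation}
The function $f_j=s_j/\sigma^{m_j}$ is a polynomial of degree $m_j$ in finitely many fixed elements of $\Ocal(U)$.
Hence the $k$-th coefficient of its characteristic polynomial is a polynomial $P_{jk}$ divided by a power of $h$, where $\deg P_{jk}\leq Ckm_j$ for a constant $C$.
By \eqref{charpoly},
\[
\max_{t(z)=v}|f_j(z)|=\max_k|P_{jk}(v)|^{1/k}\qquad(v\in V).
\]
Taking $v=\xi$, we find $k=k(j)$ with $|P_{jk}(\xi)|^{1/k}\geq|f_j(x)|>0$.

Choose $q$ with $\deg h/q\leq\frac14$ and $nC/(q-1)\leq\varepsilon/4$.
The Schwartz--Zippel lemma, applied to the reduction of $h$, gives $\mu_q(V)\geq\frac34$.
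By Lemma \ref{Mahler} and Markov's inequality, the sets
\[
A_j=\big\{v\in V(K')\ \big|\ \log|P_{jk}(v)|\geq\log|P_{jk}(\xi)|-\varepsilon km_j\big\},\qquad k=k(j),
\]
have measure at least $\frac12$.
So some $v$ lies in infinitely many $A_j$.
The fibre over $v$ consists of finitely many closed points.
One of them, say $z$, satisfies $\log|f_j(z)|\geq\log|f_j(x)|-\varepsilon m_j$ for infinitely many $j$.
For these $j$, \eqref{frame} gives
\[
(\psi_j-\varphi)(z)\geq\tfrac1{m_j}\log|f_j(z)|+\log\|\sigma(z)\|_\varphi\geq(\psi_j-\varphi)(x)-2\varepsilon\geq\varepsilon .
\]
This contradicts the convergence at $z$.
\end{proof}

\begin{rem}\label{nets}
Let $L$ be ample and let $z_1,\dots,z_k$ be closed points.
For large $m$, there are sections $s_i$ of $L^m$ which vanish at $z_l$ precisely for $l\neq i$.
The maximum of the functions $\frac1m\log\|s_i\|+c_i$ and of a very negative Fubini--Study function takes values at the $z_i$ which are as close as we like to prescribed ones.
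So \emph{every} continuous metric on $L$ is a pointwise limit, over the closed points, of a net of semipositive model metrics.
\end{rem}

\end{document}
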